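\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\pagestyle{plain}
\title{A short proof of the lower bound for hyperplane projections of spherical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional normed space whose unit ball is the convex hull of a finite symmetric $\frac{1}{4n}$-net in the Euclidean sphere. A theorem of Kobos states that the hyperplane projections of $X$ have norm at least $1+C_n\alpha^2\beta$, provided that the ball is simplicial and that $\alpha$ and $\beta$ bound from below certain determinants of its vertices and of its facet normals. We give a short proof, in which the projection is evaluated at a single vertex. The proof does not need simpliciality and yields the stronger bound $1+\alpha\beta/n^2$. For the symmetric convex hull of $N\geq n^{4n}$ random points on the sphere, we obtain the bound $1+n^{-2}N^{-(n^2+n+2)}$ with probability at least $1-\frac{3}{N}$.
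\end{abstract}

\keywords{Minimal projection, Spherical polytope, Random polytope, Determinant}

\maketitle

\section{Introduction}

Let $X$ be a real normed space of finite dimension $n\geq 3$. A \emph{hyperplane projection} of $X$ is a linear map $P:X\to X$ of rank $n-1$ with $P^2=P$. Its operator norm $\|P\|_X$ is at least $1$. We are interested in spaces where all such norms exceed $1$ by an explicit amount.

Bosznay and Garay \cite{bosznay} showed that a generic $n$-dimensional space has no norm-one projection of any rank from $2$ to $n-1$. Explicit estimates for hyperplanes were found by Kobos, first for subspaces of $\ell_{2p}^m$ in \cite{kobos18}, and then for polytopes inscribed in the Euclidean sphere in \cite{kobos23}. Later, Epperlein \cite{epperlein} gave a computer-assisted proof of the bound $1.01$ for a particular three-dimensional space, and Kobos \cite{kobos26}, following an idea of Gleit and Lazar, constructed spaces of every dimension with a common bound $c>1$. These two results concern specially chosen spaces and do not give the estimate of \cite{kobos23}, for which we know of no proof other than the original one. The purpose of this note is to give a simpler proof, which also improves the estimate.

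We write $\|\cdot\|$ for the Euclidean norm and, as in \cite{kobos23}, $\mathbb{S}_n$ for the unit sphere of $\mathbb{R}^n$. A subset of $\mathbb{S}_n$ is an \emph{$\varepsilon$-net} if the closed balls of radius $\varepsilon$ around its points cover $\mathbb{S}_n$. The word \emph{face} always refers to a facet, and the \emph{normal} of a face is its outer unit normal. Faces $F_1,\ldots,F_m$ of a symmetric polytope are called \emph{separated} if $F_i$ meets neither $F_j$ nor $-F_j$ whenever $i\neq j$.

\begin{theorem}[Lower bound for spherical polytopes]
\label{main}
Let $\alpha,\beta>0$, let $x_1,\ldots,x_N\in\mathbb{S}_n$ and put $K=\conv\{\pm x_1,\ldots,\pm x_N\}$. Assume that:
\begin{enumerate}
\item the points $\pm x_1,\ldots,\pm x_N$ form a $\frac{1}{4n}$-net;
\item $|\det(x_{i_1},\ldots,x_{i_n})|\geq\alpha$ whenever the indices $i_1,\ldots,i_n$ are distinct;
\item $|\det(f_1,\ldots,f_n)|\geq\beta$ whenever $f_1,\ldots,f_n$ are the normals of $n$ separated faces of $K$.
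\end{enumerate}
If $X$ is the normed space with the unit ball $K$, then for each hyperplane projection $P$ of $X$ we have
\begin{equation}
\label{bound}
\|P\|_X\ \geq\ 1+\frac{\alpha\beta}{n^2}\ \geq\ 1+C_n\alpha^2\beta,
\qquad\text{where}\quad
C_n=\frac{2^{\frac32 n-2}\cdot n^{n-4}}{5\sqrt{n-1}}.
\end{equation}
\end{theorem}

The estimate $\|P\|_X\geq 1+C_n\alpha^2\beta$ is Theorem 1.1 of \cite{kobos23}. There $K$ is also assumed to be simplicial, and the condition (3) is stated for all pairwise disjoint faces. Our hypotheses are thus implied by the original ones (see also Remark \ref{opposite}).

The result for random polytopes improves as well. By \emph{random points} we mean independent points with the uniform distribution on $\mathbb{S}_n$.

\begin{theorem}[Lower bound in the random case]
\label{random}
Let $x_1,\ldots,x_N$ be random points, where $N\geq n^{4n}$, and let $X$ be the normed space with the unit ball $K=\conv\{\pm x_1,\ldots,\pm x_N\}$. With probability at least $1-\frac3N$, all hyperplane projections $P$ of $X$ satisfy
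$$\|P\|_X\geq 1+n^{-2}N^{-(n^2+n+2)}.$$
\end{theorem}

This contains Theorem 1.2 of \cite{kobos23}. Indeed, the bound given there is $1+c_nN^{-(2n^2+4n+6)}$ with $c_n=n^{2n^2+7n-11}e^{-(2n^2+7n+3)}$, and we have $n^2c_n\leq n^{4n^2}\leq N^n$.

Let us explain what is borrowed and what is different. From \cite{kobos23} we take the pigeonhole argument with $2n-1$ faces along a planar section, together with two elementary lemmas, which are proved again below in the form we need. Most of the original proof is spent on a dichotomy: the image of $P$ either passes deep inside a face, or it does not. The first case is handled by perturbing a point within the face. The second needs an inner parallel simplex, an estimate of the inradius and the extremal volume property of the regular simplex. We replace the dichotomy and both of its cases by the single inequality (\ref{key}), obtained by applying $P$ to a vertex of the face. Computing a polytopal operator norm from vertices and normals is of course standard; see for instance \cite[Section 4]{epperlein}. A qualitative relative of (\ref{key}) is also known: if the image of a norm-one hyperplane projection meets the relative interior of a face, then its kernel is parallel to that face (see \cite[Section 2]{epperlein}, where a similar result of Singer is quoted).

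Section \ref{general} contains the complete proof of Theorem \ref{main}. Theorem \ref{random} is proved in Section \ref{probab}, and Section \ref{concluding} consists of two remarks on the hypotheses.

\section{Proof of the lower bound for spherical polytopes}
\label{general}

We begin with our versions of Lemmas 2.1 and 2.2 of \cite{kobos23}.

\begin{lemma}
\label{small}
Under the condition $(1)$, if $F$ is a face of $K$ with the normal $f$, then $\|a-f\|\leq\frac{1}{4n}$ for all $a\in F$.
\end{lemma}

\begin{proof}
Take a point $x$ of the net with $\|x-f\|\leq\frac1{4n}$. Since $\langle a,f\rangle\geq\langle x,f\rangle$ and $\|a\|\leq 1=\|x\|$, we have $\|a-f\|\leq\|x-f\|$.
\end{proof}

\begin{lemma}
\label{product}
If $u_1,\ldots,u_n\in\mathbb{S}_n$ and $|\det(u_1,\ldots,u_n)|\geq\delta>0$, then $\max_i|\langle u_i,y\rangle|\geq\frac{\delta}{n}\|y\|$ for all $y\in\mathbb{R}^n$.
\end{lemma}

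\begin{proof}
Write $y=\sum_i t_iu_i$. Cramer's rule and Hadamard's inequality give $|t_i|\leq\|y\|/\delta$. Hence $\|y\|^2=\sum_i t_i\langle u_i,y\rangle\leq\frac{n}{\delta}\|y\|\max_i|\langle u_i,y\rangle|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y=v^{\perp}$ be the image of $P$, where $\|v\|=1$. Then $Px=x-\langle x,v\rangle w$ for a vector $w$ with $\langle w,v\rangle=1$. In particular, $\|w\|\geq1$.

\medskip
\textbf{Claim.} If a face $F$ with the normal $f$ meets $Y$, then it has a vertex $a$ such that
\begin{equation}
\label{key}
\|P\|_X\geq 1+|\langle a,v\rangle|\,|\langle f,w\rangle|.
\end{equation}

The linear function $x\mapsto\langle x,v\rangle\langle f,w\rangle$ vanishes somewhere on $F$, so it is non-positive at some vertex $a$ of $F$. The number $h=\langle a,f\rangle\in(0,1]$ is the maximum of $\langle\cdot,f\rangle$ on $K$. As $Pa\in\|P\|_XK$, we get
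$$h\|P\|_X\geq\langle Pa,f\rangle=h-\langle a,v\rangle\langle f,w\rangle=h+|\langle a,v\rangle|\,|\langle f,w\rangle|.$$
Dividing by $h$ proves the Claim.

\medskip
In a two-dimensional subspace of $Y$ draw $2n-1$ equally spaced lines through the origin. On the $i$-th line choose a boundary point $p_i$ of $K$, and let $F_i$ be a face containing $p_i$. The faces $F_1,\ldots,F_{2n-1}$ are separated. Indeed, by Lemma \ref{small}, two vectors in one face make an angle of at most $2\arcsin\frac{1}{4n}\leq\frac{\pi}{4n}$. If $F_i$ met $\pm F_j$ for some $i\neq j$, the angle between $p_i$ and $\pm p_j$ would therefore be at most $\frac{\pi}{2n}$, whereas it is at least $\frac{\pi}{2n-1}$.

Let $f_i$ be the normal of $F_i$ and let $a_i\in F_i$ be the vertex given by the Claim. Since the faces are separated, $a_i\neq\pm a_j$ for $i\neq j$. By the condition (2) and Lemma \ref{product}, we have $|\langle a_i,v\rangle|<\frac{\alpha}{n}$ for at most $n-1$ indices $i$. By the condition (3) and the same lemma, we have $|\langle f_i,w\rangle|<\frac{\beta}{n}$ for at most $n-1$ indices $i$. Thus one of the $2n-1$ indices is of neither kind, and for this index (\ref{key}) gives
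$$\|P\|_X\geq1+\frac{\alpha\beta}{n^2}.$$

It remains to compare the two bounds in (\ref{bound}). Take $n$ distinct vertices $b_1,\ldots,b_n$ of one face, with the normal $f$. No two of them are opposite, so (2) applies to them. Let $T$ be the linear map that fixes $f$ and acts on $f^{\perp}$ as multiplication by $4n$. By Lemma \ref{small}, the components of $Tb_i$ along $f$ and in $f^\perp$ both have length at most $1$. Hadamard's inequality gives
$$(4n)^{n-1}\alpha\leq|\det(Tb_1,\ldots,Tb_n)|\leq2^{\frac n2},$$
and consequently $C_n\alpha\leq\frac{1}{5n^3\sqrt{n-1}}<\frac{1}{n^2}$.
\end{proof}

\section{Random spherical polytopes}
\label{probab}

We use the same three union bounds as \cite[Section 3]{kobos23}. However, we avoid the distribution of a random determinant by working with distances, a familiar device in random matrix theory (see \cite{rudelson}). For $u_1,\ldots,u_n\in\mathbb{S}_n$, let $H_i$ be the linear span of $\{u_j:j\neq i\}$ and put
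$$D(u_1,\ldots,u_n)=\min_{1\leq i\leq n}\dist(u_i,H_i).$$

\begin{lemma}
\label{variant}
The first inequality in $(\ref{bound})$ remains true if $|\det|$ is replaced by $D$ in the conditions $(2)$ and $(3)$.
\end{lemma}

\begin{proof}
Like $|\det|$, the function $D$ does not depend on the signs or the order of its arguments. In the proof of the first inequality, (2) and (3) were used only through Lemma \ref{product}, so it is enough to prove that lemma under the assumption $D(u_1,\ldots,u_n)\geq\delta>0$. In this case the vectors $u_i$ form a basis, and for $y=\sum_it_iu_i$ we have
$$|t_i|\delta\leq|t_i|\dist(u_i,H_i)=\dist(y,H_i)\leq\|y\|.$$
This is the same bound on $|t_i|$ as before, and the rest is unchanged.
\end{proof}

\begin{lemma}
\label{distance}
If $u_1,\ldots,u_n$ are random points and $t>0$, then the probability that $D(u_1,\ldots,u_n)<t$ is at most $\binom n2t\leq n!\,t$.
\end{lemma}

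\begin{proof}
Almost surely $H_i$ is a hyperplane, and it is independent of $u_i$. Hence $\dist(u_i,H_i)$ is distributed as $|\xi|$, where $\xi$ is the first coordinate of a random point. The density of $\xi$ on $(-1,1)$ is $c(1-s^2)^{\frac{n-3}{2}}\leq c$, where
$$\frac1c=2\int_0^1(1-s^2)^{\frac{n-3}{2}}\,ds\geq2\int_0^1(1-s)^{\frac{n-3}{2}}\,ds=\frac{4}{n-1}.$$
Thus $\dist(u_i,H_i)<t$ with probability at most $2ct\leq\frac{n-1}{2}t$. Summing over $i$ finishes the proof.
\end{proof}

The next statement is Lemma 3.2 of \cite{kobos23}, where the argument is adapted from \cite{bourgain}. Our variant needs no separate estimate for the measure of a cap.

\begin{lemma}
\label{net}
If $N\geq n^{4n}$, then $N$ random points form a $\frac1{4n}$-net with probability at least $1-\frac1N$.
\end{lemma}

\begin{proof}
Choose a maximal set $\{z_1,\ldots,z_M\}\subseteq\mathbb{S}_n$ with mutual distances greater than $\frac1{8n}$. The balls of radius $\frac{1}{16n}$ around these points are disjoint and lie between the spheres of radii $1\pm\frac1{16n}$. Comparing volumes, we get
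$$M\leq(16n+1)^n-(16n-1)^n\leq2n(16n+1)^{n-1}.$$
By maximality, the $M$ congruent caps $\{x\in\mathbb{S}_n:\|x-z_j\|\leq\frac1{8n}\}$ cover the sphere, so each has probability at least $\frac1M$. If every cap contains one of the random points, then these points form a $\frac1{4n}$-net. The probability that some cap contains none of them is at most $Me^{-N/M}$.

It now suffices to show that $N\geq2M\log N$, since then $M\leq N$ and $e^{-N/M}\leq N^{-2}$. As $t/\log t$ increases for $t\geq e$, we only need to check this for $N=n^{4n}$. For $n\geq3$ we have $n^2\geq8\log n$ and $n^4\geq\frac32(16n+1)$, so
\[
n^{4n}=n^4\cdot(n^4)^{n-1}\geq (8n^2\log n)\cdot2(16n+1)^{n-1}\geq2M\log(n^{4n}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
Put $\alpha=N^{-(n+1)}$ and $\beta=N^{-(n^2+1)}$. By Lemma \ref{variant}, it is enough to show that each of the conditions (1)--(3), with $D$ in place of $|\det|$, fails with probability at most $\frac1N$.

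\begin{enumerate}[(i)]
\item For the condition (1), this follows from Lemma \ref{net}.

\item By Lemma \ref{distance}, the condition (2) fails with probability at most $\binom Nn n!\,\alpha\leq\frac1N$.

\item By a \emph{block} we mean a set of indices $i_1<\ldots<i_n$ together with signs $\sigma_1=1$ and $\sigma_2,\ldots,\sigma_n\in\{-1,1\}$. There are $2^{n-1}\binom Nn\leq N^n$ blocks. For each block $A$, the affine hull of the points $\sigma_kx_{i_k}$ is almost surely a hyperplane that misses the origin. Let $f_A$ be its unit normal pointing away from the origin. By rotation invariance, $f_A$ is uniformly distributed on $\mathbb{S}_n$, and blocks with pairwise disjoint sets of indices give independent normals.

Given $n$ separated faces of $K$, choose $n$ affinely independent vertices in each of them. This shows that their normals are, up to signs, $f_{A_1},\ldots,f_{A_n}$ for some blocks with pairwise disjoint sets of indices. There are at most $N^{n^2}/n!$ such families $\{A_1,\ldots,A_n\}$. By Lemma \ref{distance}, a fixed family satisfies $D(f_{A_1},\ldots,f_{A_n})<\beta$ with probability at most $n!\,\beta$. Hence the condition (3) fails with probability at most $N^{n^2}\beta=\frac1N$. \qedhere
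\end{enumerate}
\end{proof}

\section{Concluding remarks}
\label{concluding}

We finish with two comments on the hypotheses of Theorem \ref{main}.

\begin{remark}
\label{opposite}
Opposite faces have to be excluded from the condition (3). In the notation of Section \ref{general}, the faces $F_1,-F_1,F_2,\ldots,F_{n-1}$ are pairwise disjoint, yet their normals are linearly dependent. The corresponding condition in \cite{kobos23} should therefore be read with opposite faces identified, which is how it is used in the probabilistic part of that paper. The notion of separated faces makes this convention explicit.
\end{remark}

\begin{remark}
\label{coarse}
For the bound $\|P\|_X\geq1+\alpha\beta/n^2$, a $\frac17$-net is sufficient in every dimension. Indeed, for an $\varepsilon$-net Lemma \ref{small} holds with $\varepsilon$ in place of $\frac{1}{4n}$, and the proof then needs only $2n-1$ lines through the origin in $Y$ with mutual angles greater than $4\arcsin\varepsilon$. The lines need not be coplanar. Since $4\arcsin\frac17<\frac\pi5$, five equally spaced lines work for $n=3$. For $n\geq4$, let $e_1,\ldots,e_{n-1}$ be an orthonormal basis of $Y$. The vectors $e_i$ and $e_i\pm e_j$, where $i<j$, span $(n-1)^2\geq2n-1$ lines with mutual angles at least $\frac\pi4$.
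\end{remark}

\end{document}
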